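\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mS}{\mathbb{S}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\Ef}{\mathsf{E}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\w}{\omega}
\newcommand{\vep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\dm}{\mathrm{d}}
\newcommand{\con}{\mathrm{const}}
\DeclareMathOperator{\Ip}{Im}
\DeclareMathOperator{\Rp}{Re}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}

\title{Lorentz symmetry and quantum long-range variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the algebra of the free electromagnetic field is extended by infrared
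singular elements, the field at spacelike infinity ceases to be superselected,
and the usual proof of Lorentz symmetry breaking fails. It is shown that the
symmetry is broken nevertheless. In every regular, factorial, positive energy
representation of the extended algebra, the unbroken Lorentz transformations
preserve a common timelike direction, null direction, or pair of null
directions. Conversely, each group of this type is implemented in some
irreducible representation, so boosts along one axis may be retained. This
answers a question posed by Herdegen in 1998. The obstruction persists in the
presence of charged matter, and it applies to gravitons as well.
\end{abstract}

\section{Introduction}\label{int}

In local quantum electrodynamics the electric flux at spacelike infinity
commutes with all observables. Its angular distribution labels superselection
sectors, and this is the origin of the breaking of Lorentz symmetry in charged
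states \cite{fms79,buch86}.

Herdegen has proposed to remove the premise of this argument
\cite{her98,her08}; see \cite{her24} for a review. His extended algebra of
asymptotic fields contains Weyl operators which change the long-range tail of
the field. The tail, equivalently the memory of the radiation, becomes a quantum
variable with a canonical conjugate. These operators are needed for the
quantization of the almost radial gauge \cite{her21}. Variables conjugate to
memory also appear, under the name of Goldstone modes, in the theory of
asymptotic symmetries of electrodynamics and gravity \cite{str18}.

Whether the extension restores Lorentz symmetry has remained undecided. The
Poincar\'e group acts on the extended algebra, and there is an invariant vacuum.
However, no vacuum representation is regular: the new Weyl operators have no
generators in it \cite{her98}. Regular, irreducible representations with
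positive energy are known, and in some of them rotations are implemented, but in
none of them boosts are \cite{her98,her08,her21}. The existence of regular
Poincar\'e covariant representations with positive energy was stated as an open
problem in \cite[Section~I]{her98}. The same difficulty was met in the search
for a Hilbert space of scattering states with memory, where Gaussian measures on
memories were found unsuitable \cite{psw22}.

In this article we determine exactly which part of the Lorentz group can be
unbroken. It is always an \emph{elementary} subgroup, that is, one preserving a
timelike direction, a null direction, or a pair of null directions. Conversely,
each elementary subgroup is implemented in a regular, irreducible representation
with positive energy. Poincar\'e covariant representations of the type asked for
do exist, but each of them contains superselected variables on which the Lorentz
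group acts nontrivially. We assume nothing about the form of the representation
or the size of the fluctuations.

The reason is that the extension cannot make all of the long-range field
quantum. If a non-elementary group were unbroken, memory would be an observable
whose values are square integrable on the sphere. The components of high angular
momentum of such a memory single out a distribution of directions. The new Weyl
operators change the memory, but not this distribution, which therefore takes
over the role of the classical flux.

The article is organized as follows. Section \ref{pre} collects notation and
tools, and Section \ref{ext} gives the precise statements. The memory observable
is constructed in Section \ref{mem}, and the obstruction is derived from it in
Section \ref{dir}. Representations with elementary symmetry are built in Section
\ref{rep}. Sections \ref{dis} and \ref{out} contain comparisons and closing
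remarks. Two technical proofs are given in the Appendix.

\section{Preliminaries}\label{pre}

The signature is $(+,-,-,-)$ and a time axis is fixed. Lorentz transformations
are proper and orthochronous. Scalar products are antilinear in the first
argument. By $\Lim$ we denote the limit of a bounded sequence along a fixed,
arbitrary free ultrafilter; for operators it is taken in the weak topology.

\subsection{Lorentz group on the sphere}\label{pre-sph}

Let $\mS$ be the sphere of null vectors $l$ with $l^0=1$, with the angle measure
$\dm\Omega$. For a Lorentz transformation $\La$ we put
\begin{equation}
 \la_\La(l)=(\La l)^0\,,\qquad \La\cdot l=\La l/\la_\La(l)\,,\qquad
 B_\La=\{\,l\in\mS\mid\la_\La(l)\geq1\,\}\,.
\end{equation}
The map $l\mapsto\La\cdot l$ is conformal and multiplies lengths by
$1/\la_\La$. The set $B_\La$ consists of the directions which are shifted to the
blue.

Let $G$ be a non-elementary group of Lorentz transformations, and $m$ a finite,
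positive, finitely additive measure on the Borel sets of $\mS$. Then
\begin{equation}\label{pre-pp}
 m(\La\cdot B_\La)\geq m(B_\La)\ \ \text{for all}\ \La\in G
 \qquad\text{implies}\qquad m=0\,.
\end{equation}
This is a variant of the classical ping-pong argument. Put
$C_\La=\{\la_\La\leq1\}$. Then $\La\cdot B_\La=C_{\La^{-1}}$, so
$m(C_\La)+m(C_{\La^{-1}})\geq m(\mS)$. A non-elementary group contains two
loxodromic elements $\La_1,\La_2$ with no common fixed point on $\mS$
\cite[Theorem 5.1.3]{bea83}. For $j\to\infty$ the four sets $C_{\La_i^{\pm j}}$
shrink to the four fixed points. They are eventually disjoint, and then
$m(\mS)\geq2m(\mS)$.

\subsection{Wave functions and memory}\label{pre-wf}

We fix the helicities $\pm\sigma$, with $\sigma=1$ for photons and $\sigma=2$
for gravitons, and speak of photons in both cases. A wave function assigns to
each $k$ on the future light cone a complex, symmetric, traceless tensor $f(k)$
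of rank $\sigma$ over the Euclidean plane $k^\perp/\mR k$. The Poincar\'e group
acts by
\[
 (T_{a,\La}f)(k)=e^{ik\cdot a}\La f(\La^{-1}k)\,,\qquad T_\La=T_{0,\La}\,.
\]
We write $\hf$ for the Hilbert space of wave functions with the measure
$\dm^3k/k^0$. Its subspace $\Dc$ consists of smooth functions with compact
support not containing $k=0$.

Let $\Kc$ be the Hilbert space of wave functions $x$ homogeneous of degree $-1$,
with $\|x\|^2=\int_\mS|x|^2\dm\Omega$. Lorentz transformations act on it
unitarily. We write this action as $x\mapsto\La x$; it transports the measure
$|x|^2\dm\Omega$ along $l\mapsto\La\cdot l$. Let $L$ be the operator on $\Kc$
equal to $1+\ell(\ell+1)$ on the finite-dimensional subspace of angular momentum
$\ell$. It is an elliptic differential operator with principal symbol $|\xi|^2$.
The domain $\Kc^p$ of $L^p$ is the Sobolev space of order $2p$, and
$\Kc^\infty=\bigcap_p\Kc^p$ is the space of smooth elements. All these spaces
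are Lorentz invariant.

We put $k=\w l$, $\w=e^{-r}$, and identify a wave function with the $\Kc$-valued
function $f(r)$ given by $f(r)(l)=\w f(\w l)$. Then $\hf=L^2(\mR,\dm r;\Kc)$,
and for $\vp\in\Kc$ and a scalar function $\chi$ one has
\begin{equation}\label{pre-T}
 T_\La[\chi(r)\vp]=\chi(r-\log\la_{\La^{-1}})\,\La\vp\,.
\end{equation}
By $\hf_n$ we denote the subspace of functions supported in $r\leq n$. We say
that $f$ has {\bf memory} $y\in\Kc$ if $f$ is square integrable on $r<0$ and
\begin{equation}\label{pre-mem}
 \lim_{n\to\infty}\frac1n\int_0^n\|f(r)-y\|^2\,\dm r=0\,.
\end{equation}
Elements of $\hf$ have memory zero. Non-zero memory corresponds to the $1/\w$
behavior of bremsstrahlung.

\subsection{Infrared regular field}\label{pre-reg}

By a field with positive energy we mean a family of unitary operators $W(g)$,
$g\in\Dc$, and a self-adjoint operator $H\geq0$, such that
\begin{equation}\label{pre-W}
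 W(g)W(g')=e^{-i\Ip(g,g')}W(g+g')\,,\qquad
 e^{i\tau H}W(g)e^{-i\tau H}=W(e^{i\tau\w}g)\,.
\end{equation}
The restriction of such a field to $\Dc\cap\hf_n$ is a multiple of the Fock
representation, with $W(g)=\exp(a^*(g)-a(g))$. This goes back to \cite{bhs63};
a proof which needs no domain assumptions is given in Appendix \ref{fock}.

Consequently, $W(g)$ extends continuously to each $\hf_n$. Moreover, for Borel
sets $\Delta$ of momenta bounded away from zero there exist commuting photon
number operators $N(\Delta)$, affiliated with $\Mf_0=W(\Dc)''$. We denote by
$N_n(B)$ the number of photons with $r<n$ and $l\in B$, and put $N_n=N_n(\mS)$.
For $g\in\hf_n$ we have the usual bounds
\begin{equation}\label{pre-bd}
 \|W(g)\Psi-\Psi\|\leq2\|a(g)\Psi\|+\|g\|\,\|\Psi\|\,,\qquad
 \|a(g)\Psi\|\leq\|g\|\,\|N_n^{1/2}\Psi\|\,.
\end{equation}

\section{Extended algebras}\label{ext}

Let a field with positive energy be given. A {\bf dressing group} with memory
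$y$ is a strongly continuous one-parameter unitary group $D(s)$ such that
\begin{equation}\label{ext-D}
 D(s)^*W(g)D(s)=e^{2is\Ip(f,g)}W(g)\,,\qquad g\in\Dc\,,
\end{equation}
for some wave function $f$ with memory $y$. Thus $D(s)$ adds to the quantum
field the classical field $sf$. An {\bf extended algebra} is a von Neumann
algebra $\Mf$ generated by
\begin{itemize}
\item[(a)] a family of dressing groups, which includes the groups $W(sg)$,
 $g\in\Dc$;
\item[(b)] an arbitrary set of operators commuting with $\Mf_0$.
\end{itemize}
We denote by $S$ the set of real multiples of the memories occurring in (a). If
$y\in S$ is not smooth, we demand that its images under rotations also belong to
$S$. No relations between different dressing groups are assumed.

A Lorentz transformation $\La$ is {\bf unbroken} if there is an automorphism
$\beta_\La$ of $\Mf$ which fixes each element of the center and satisfies
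\begin{equation}\label{ext-beta}
 \beta_\La[W(g)]=W(T_\La g)\,,\qquad g\in\Dc\,.
\end{equation}
This covers two standard situations: $\La$ is implemented by a unitary operator
in $\Mf$; or $\Mf$ is a factor and $\La$ is implemented by any unitary operator
normalizing $\Mf$. Unbroken transformations form a group.\footnote{If rotations
are unbroken, the demand on $S$ is no restriction, as the groups
$\beta_R[D(s)]$ may be added to the family (a).}

\medskip\noindent{\bf Theorem 1.} \emph{If $S\neq\{0\}$, then the group of
unbroken Lorentz transformations is elementary.}\medskip

To relate this to the algebra of \cite{her98,her21}, let $\Lc$ be the real space
of wave functions $f$ for which there exist a real $y\in\Kc^\infty$ and $\vep>0$
such that
\begin{equation}\label{ext-L}
 \int_{-\infty}^0\|f(r)\|^2\,\dm r
 +\int_0^\infty e^{\vep r}\|f(r)-y\|^2\,\dm r<\infty\,.
\end{equation}
This space is Poincar\'e invariant. The integral
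$\Ip(f,f')=\int\Ip(f(r),f'(r))\,\dm r$ converges on it, so the first relation in
\eqref{pre-W} defines a Weyl algebra over $\Lc$. A representation is regular if
all groups $W(sf)$ are strongly continuous.

The test functions $V(s,l)$ of \cite[Section 3]{her21} are mapped into $\Lc$ by
\begin{equation}
 f_V(r)(l)=\frac1{2\pi}\int_\mR\dot V(s,l)\,e^{i\w s}\,\dm s\,,\qquad
 \w=e^{-r}\,.
\end{equation}
The image contains $\Dc$, the symplectic form is
$\{V_1,V_2\}=2\Ip(f_{V_1},f_{V_2})$, and the memory of $f_V$ is
$[V(+\infty,l)-V(-\infty,l)]/2\pi$. In a regular representation each $W(sf_V)$
is a dressing group. The charged fields of \cite{her98} commute with $W(\Dc)$,
so they belong to class (b). Thus Theorem 1 applies to all regular positive
energy representations of that algebra, with or without matter.

It also applies to much smaller extensions. For a smeared almost radial
potential, $\exp(isA^{\mathrm{ar}}(K))$ is a dressing group with smooth memory,
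which for non-conserved $K$ is in general non-zero \cite[Section 5.3]{her21}.
One such group suffices.

The restriction found in Theorem 1 is the only one.

\medskip\noindent{\bf Theorem 2.} \emph{For each elementary group $G$, the Weyl
algebra over $\Lc$ has a regular representation in a separable Hilbert space, in
which $G$ and the translations are unitarily implemented, with energy-momentum
spectrum in the closed future light cone. The operators $W(\Dc)$ alone act
irreducibly in it.}

\section{Memory observable}\label{mem}

In this section and the next we prove Theorem 1. We suppose that the group $G$
of unbroken transformations is non-elementary, and show that $S=\{0\}$.

A bounded sequence $X_j\in\Mf_0$ will be called \emph{stable} if
$D(s)^*X_jD(s)-X_j\to0$ weakly for all groups in (a) and all $s$. Then
$\Lim X_j$ commutes with all generators of $\Mf$, so it lies in the center.
Automorphisms of von Neumann algebras are normal, hence
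\begin{equation}\label{mem-st}
 \Lim\beta_\La[X_j]=\Lim X_j\,,\qquad\La\in G\,.
\end{equation}
Two further facts follow by normality from \eqref{ext-D} and \eqref{ext-beta}.
On $W(\hf_n)''$, conjugation by $D(s)$ coincides with conjugation by $W(sf_n)$,
where $f_n$ is the restriction of $f$ to $r<n$. Also,
$\beta_\La[N(\Delta)]=N(\La\Delta)$.

\subsection{Number of soft photons}\label{mem-num}

We first show that the number of photons grows at most like the logarithm of the
inverse frequency. More precisely, for each vector $\Psi$
\begin{equation}\label{mem-tight}
 \lim_{\kappa\to\infty}\ \sup_{n\geq1}\,
 \big\|\mathbf 1(N_n>\kappa n)\Psi\big\|=0\,.
\end{equation}

Take positive numbers $\tau_n$ with $\tau_n/n\to\infty$, and for a Borel set
$B\subseteq\mS$ put
\[
 X_n(B)=\frac{N_n(B)}{N_n(B)+N_n(\mS\setminus B)+\tau_n}\,.
\]
When either of the two photon numbers is raised by one, this expression changes
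by at most $(N_n+1+\tau_n)^{-1}$. We split $g\in\hf_n$ into its parts over $B$
and over $\mS\setminus B$, and use $\|a^*(g)(N_n+1)^{-1/2}\|\leq\|g\|$. This
gives $\|[X_n(B),a^*(g)-a(g)]\|\leq2\|g\|\tau_n^{-1/2}$, and therefore
\[
 \|D(s)^*X_n(B)D(s)-X_n(B)\|\leq2|s|\,\|f_n\|\,\tau_n^{-1/2}\,.
\]
By \eqref{pre-mem} we have $\|f_n\|^2\leq\con\,n$, so the sequence $X_n(B)$ is
stable.

The operator $\beta_\La^{-1}[N_n(\La\cdot B)]$ counts photons with $l\in B$ and
$\w\la_\La(l)>e^{-n}$. It is not smaller than $N_n(B)$ for $B=B_\La$, and not
larger than $N_n(B)$ for $B=\mS\setminus B_\La$. All these operators commute, so
\[
 \beta_\La^{-1}[X_n(\La\cdot B_\La)]\geq X_n(B_\La)\,.
\]
By \eqref{mem-st}, the finitely additive measure $m(B)=\Lim(\Psi,X_n(B)\Psi)$
satisfies the premise of \eqref{pre-pp}, so it vanishes. As the ultrafilter was
arbitrary, $N_n/(N_n+\tau_n)\to0$ weakly.

If \eqref{mem-tight} failed, there would be strictly increasing $n_i$ and
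$\kappa_i\to\infty$ with $\|\mathbf 1(N_{n_i}>\kappa_in_i)\Psi\|$ bounded away
from zero. The choice $\tau_{n_i}=\kappa_in_i$, and $\tau_n=n^2$ for other $n$,
gives a contradiction.

\subsection{Averaging over frequencies}\label{mem-obs}

We now construct a normalized positive operator-valued Borel measure $\Ef$ on
$\Kc$, with values in $\Mf_0$. Writing $\Ef[F]=\int F(x)\,\dm\Ef(x)$ for bounded
Borel functions, we shall have
\begin{equation}\label{mem-cov}
 D(s)^*\,\Ef[F]\,D(s)=\Ef[F(\,\cdot+sy)]\,,\qquad
 \beta_\La\big[\Ef[F]\big]=\Ef[F\circ\La^{-1}]\,,
\end{equation}
where $y$ is the memory of $D$ and $\La\in G$.

For $\vp\in\Kc$, let $h_n(\vp)\in\hf_n$ be equal to $\vp/n$ for $0<r<n$ and to
zero elsewhere. Then $(h_n(\vp),h_n(\vp'))=(\vp,\vp')/n$. We define
\[
 Z(\vp)=\Lim W(h_n(\vp))\,.
\]
The phases in the Weyl relations tend to $1$, so $Z$ is a positive definite
function on the additive group $\Kc$.

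Let $\|\Psi\|=1$ and $\vep>0$. By \eqref{mem-tight} there is $\kappa$ such that
the vectors $\Psi_n=\mathbf 1(N_n\leq\kappa n)\Psi$ satisfy
$\|\Psi-\Psi_n\|\leq\vep$. Then \eqref{pre-bd} gives
\[
 |1-(\Psi,Z(\vp)\Psi)|\leq2\vep+2Q(\vp)^{1/2}\,,\qquad
 Q(\vp)=\Lim\|a(h_n(\vp))\Psi_n\|^2\,.
\]
For a finite orthonormal system $e_i$ in $\Kc$ one has
$\sum_iQ(e_i)\leq\Lim n^{-1}(\Psi_n,N_n\Psi_n)\leq\kappa$, so $Q$ is a
quadratic form of finite trace. By Sazonov's theorem
\cite[Section 7.13]{bog07}, a positive definite function on a separable Hilbert
space, continuous at zero in the topology defined by such forms, is the Fourier
transform of a finite Borel measure. Thus there is a probability measure
$\mu_\Psi$ on $\Kc$ with
\[
 (\Psi,Z(\vp)\Psi)=\int_\Kc e^{2i\Ip(x,\vp)}\,\dm\mu_\Psi(x)\,.
\]
Polarization and uniqueness of the Fourier transform give $\Ef$ with
$(\Psi,\Ef[F]\Psi)=\int F\,\dm\mu_\Psi$. Uniqueness also shows that $\Ef[F]$
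commutes with the unitary elements of $\Mf_0'$, so it lies in $\Mf_0$.

It suffices to check \eqref{mem-cov} for the exponentials. The first relation
follows from \eqref{ext-D}, since $(f,h_n(\vp))\to(y,\vp)$. For the second, put
$d_n=T_\La h_n(\vp)-h_n(\La\vp)$. By \eqref{pre-T} this function is supported
within a fixed distance from the points $r=0$ and $r=n$, and
$\|d_n\|\leq\con/n$. Hence $W(d_n)\to1$ strongly, by \eqref{pre-bd} and
\eqref{mem-tight}. This gives $\beta_\La[Z(\vp)]=Z(\La\vp)$, as required.

\subsection{Consequence of continuity}\label{mem-anti}

From now on $\mu=\mu_\Psi$, with an arbitrary unit vector $\Psi$. For each
$y\in S$ there is a function $\eta_y(s)$, tending to zero for $s\searrow0$, with
the following property. For every Borel set $Y\subseteq\Kc$,
\begin{equation}\label{mem-dis}
 \mu(Y)\leq\eta_y(s)\qquad\text{if the sets}\quad Y-2jsy\,,\quad
 j=0,1,\ldots\,,\quad\text{are disjoint}\,.
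\end{equation}
Indeed, \eqref{mem-cov} implies $|\mu(Y-s'y)-\mu(Y)|\leq2\|D(s')\Psi-\Psi\|$.
Summing over $k$ disjoint translates, we see that one may take
\[
 \eta_y(s)=\inf_{k\geq1}\Big\{\frac1k
 +2\sup_{|s'|\leq2ks}\|D(s')\Psi-\Psi\|\Big\}\,.
\]

In particular, if $y\neq0$, then points have measure zero, and so do Borel
subspaces not containing $y$. Moreover, let $q$ be a Borel seminorm on a Borel
subspace containing $y$. The triangle inequality shows that \eqref{mem-dis}
applies to the following two subsets of that subspace:
\begin{equation}\label{mem-q}
 \mu\{\,q(x)<s\,q(y)\,\}\leq\eta_y(s)\,,\qquad
 \mu\{\,q(x+y)<s\,q(y)\,\}\leq\eta_y(s)\,.
\end{equation}
It will be essential that these bounds do not depend on $q$.

\section{Directions determined by memory}\label{dir}

Suppose that $S\neq\{0\}$, so that $\mu(\{0\})=0$. We shall show that
$\Kc^\infty\setminus\{0\}$ and all the sets $\Kc\setminus\Kc^p$ also have
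measure zero. This contradicts $\mu(\Kc)=1$ and proves Theorem 1.

The method is the same in both cases. On the set $Y$ in question we define
probability measures $\rho_j(x)$ on $\mS$, depending measurably on $x$, and we
put $\rho_j(x)=0$ for $x\notin Y$. We show that for $y\in S$ and
$\psi\in C^\infty(\mS)$
\begin{equation}\label{dir-sh}
 \rho_j(x+y)(\psi)-\rho_j(x)(\psi)\to0\qquad
 \text{in measure, for each }\mu_\Psi\,.
\end{equation}
Then the sequence $\Ef[\rho_j(\cdot)(\psi)]$ is stable by \eqref{mem-cov}. Hence
\eqref{mem-st} gives, for $\La\in G$,
\begin{equation}\label{dir-m}
 m(\psi)\equiv\Lim\int\rho_j(x)(\psi)\,\dm\mu(x)
 =\Lim\int\rho_j(\La x)(\psi)\,\dm\mu(x)\,.
\end{equation}
The positive functional $m$ is a measure on $\mS$ of total mass $\mu(Y)$. It
remains to verify the premise of \eqref{pre-pp}.

\subsection{Smooth memory}\label{dir-sm}

Let $Y=\Kc^\infty\setminus\{0\}$. We may assume $S\subseteq\Kc^\infty$, as
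otherwise $\mu(Y)=0$ by Section \ref{mem-anti}.

For $X\in\mathfrak{sl}(2,\mC)$, let $\hat X$ be the corresponding
skew-symmetric generator of the Lorentz group on $\Kc^\infty$. To a spinor
$z\in\mC^2$ we assign the nilpotent matrix $X(z)=zz^T\epsilon$, where $\epsilon$
is the antisymmetric spinor metric, and the operator
\begin{equation}
 \Gamma(z)=\widehat{X(z)}-i\,\widehat{iX(z)}\,.
\end{equation}
The rhs is complex linear in $X(z)$, so $\Gamma(z)$ is a holomorphic quadratic
polynomial in $z$. If $A\in SL(2,\mC)$ covers $\La$, then
$\La\Gamma(z)\La^{-1}=\Gamma(Az)$.

For $z\neq0$ the operator $\Gamma(z)$ is injective on $\Kc^\infty$. Indeed, the
two generators commute, so $\|\Gamma(z)x\|^2$ is the sum of their squared norms
on $x$. If it vanishes, the finite measure $|x|^2\dm\Omega$ is invariant under
the translations of a stereographic plane, and then $x=0$.

We identify $\mS$ with the space of spinor directions, and for $x\in Y$ define
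\begin{equation}\label{dir-rho}
 v_j(z;x)=\frac1j\log\|\Gamma(z)^jx\|\quad(|z|=1)\,,\qquad
 \rho_j(x)=\frac1{4\pi}\big[1+\Delta_\mS v_j(\cdot\,;x)\big]\,\dm\Omega\,,
\end{equation}
where $\Delta_\mS$ is the Laplace operator on the sphere. The total mass of
$\rho_j(x)$ is $1$. In the chart $z=(1,\zeta)$ the definition reads
\[
 \rho_j(x)=\frac1{8\pi j}\,
 \Delta_\zeta\log\|\Gamma(1,\zeta)^jx\|^2\,\dm^2\zeta\,.
\]
This is positive, because the logarithm of the norm of a holomorphic function is
subharmonic.\footnote{For a scalar polynomial in place of $\Gamma(z)^jx$, the
same formula counts its roots. Thus \eqref{dir-rho} is a vector-valued analogue
of the principal null directions of a symmetric spinor.} The expression is
unchanged if $(1,\zeta)$ is replaced by another local holomorphic choice of the
spinor. Since $\|\Gamma(Az)^j\La x\|=\|\Gamma(z)^jx\|$, it follows that
$\rho_j(\La x)$ is the image of $\rho_j(x)$ under $l\mapsto\La\cdot l$.

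To show \eqref{dir-sh}, let $y\neq0$ and $u_j=v_j(\cdot\,;x+y)-v_j(\cdot\,;x)$.
We apply \eqref{mem-q} to $q(x)=\|\Gamma(z)^jx\|$. For each $z$ and $j$ we find
\[
 |u_j(z)|\leq j^{-1}\log(1+s^{-1})
\]
for all $x\in Y$ outside a set of measure at most $2\eta_y(s)$. Thus $u_j\to0$
in measure on $Y\times\mS$.

On the other hand, $\Delta_\mS u_j\,\dm\Omega$ has total variation at most
$8\pi$, and the Green function of the sphere is square integrable. Hence $u_j$
minus its mean value is bounded in $L^2(\mS)$ by an absolute constant. Suppose
that $|u_j|\leq\vep$ outside a subset of $\mS$ of area $\vep\leq1$. Then the
mean value is bounded as well, and the Schwarz inequality gives
$\|u_j\|_{L^1}\leq\con\sqrt\vep$. Therefore $\|u_j\|_{L^1}\to0$ in
$\mu$-measure. As the difference in \eqref{dir-sh} equals
$(4\pi)^{-1}\int u_j\,\Delta_\mS\psi\,\dm\Omega$, that relation follows.

By the covariance of $\rho_j$ and \eqref{dir-m}, the measure $m$ is
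$G$-invariant. Now \eqref{pre-pp} gives $\mu(Y)=0$.

\subsection{Non-smooth memory}\label{dir-ns}

Let $Y=\Kc\setminus\Kc^p$, with an integer $p\geq1$. For $x\in Y$ we put
\begin{equation}\label{dir-rho2}
 M_j=(L^{-1}+j^{-1})^{-p}\,,\qquad
 \rho_j(x)=\frac{|M_jx|^2\,\dm\Omega}{\|M_jx\|^2}\,.
\end{equation}
The operators $M_j$ are bounded and increase to $L^p$. Hence for $x\in Y$ we
have $\|M_jx\|\to\infty$, and $M_jx/\|M_jx\|\to0$ weakly. The limit points of
$\rho_j(x)$ are defect measures in the sense of \cite{ger91}; they locate the
singularities of $x$.

If $x$ and $x+y$ belong to $Y$, the total variation of $\rho_j(x+y)-\rho_j(x)$
is at most $4\|M_jy\|/\|M_jx\|$. For $y\in\Kc^p$ the set $Y$ is invariant under
the shift and $\|M_jy\|$ is bounded, so \eqref{dir-sh} holds pointwise. For
$y\in S\setminus\Kc^p$, both $\Kc^p$ and $\Kc^p-y$ have measure zero by
\eqref{mem-dis}, and we have to show that
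\begin{equation}\label{dir-neg}
 \|M_jy\|/\|M_jx\|\to0\qquad\text{in measure}\,.
\end{equation}

Let $b_j=M_jy/\|M_jy\|$. For a rotation $R$ we have $Ry\in S$. We apply
\eqref{mem-q} to this shift and to the seminorm $q(x)=|(M_jx,Rb_j)|$, for which
$q(Ry)=\|M_jy\|$. It follows that
\[
 \gamma(s,R)=\sup_j\,\mu\big\{\,|(M_jx,Rb_j)|<s\|M_jy\|\,\big\}
\]
tends to zero for $s\searrow0$. By dominated convergence, so does its Haar
average $\gamma(s)$. Fix $j$. For all $x$ outside a set of measure at most
$2\gamma(s)$, the inequality $|(M_jx,Rb_j)|\geq s\|M_jy\|$ holds for at least
half of the rotations. For such $x$, the Schur orthogonality relations give
\[
 \tfrac12s^2\|M_jy\|^2\leq\int|(M_jx,Rb_j)|^2\,\dm R
 \leq\|M_jx\|^2\,\max_\ell\frac{\|b_{j,\ell}\|^2}{2\ell+1}\,,
\]
where $b_{j,\ell}$ is the component of $b_j$ with angular momentum $\ell$. The
maximum tends to zero, because $b_j\to0$ weakly. This proves \eqref{dir-neg},
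and with it \eqref{dir-sh}.

The measures \eqref{dir-rho2} are not covariant. However, a Lorentz
transformation raises angular frequencies exactly on the set $B_\La$, and this
yields an inequality. Let $0<\kappa<1$, and let $\psi$ be smooth, with
\begin{equation}\label{dir-psi}
 0\leq\psi\leq1\,,\qquad\psi=1\ \text{on}\ B_\La\,,\qquad
 \la_\La^{4p}\geq\kappa\ \text{on}\ \supp\psi\,.
\end{equation}
We show in Appendix \ref{pdo} that for each $x\in Y$
\begin{equation}\label{dir-in}
 \liminf_{j\to\infty}\big[\rho_j(\La x)(\psi\circ\La^{-1})
 -\kappa\,\rho_j(x)(\psi)\big]\geq0\,.
\end{equation}
By Fatou's lemma and \eqref{dir-m} we get
$m(\psi\circ\La^{-1})\geq\kappa\,m(\psi)$. Now let $\psi$ decrease to the
indicator function of the closed set $B_\La$, and let $\kappa\nearrow1$. The
result is $m(\La\cdot B_\La)\geq m(B_\La)$, so $\mu(Y)=0$ by \eqref{pre-pp}.
This ends the proof of Theorem 1.

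\section{Representations with elementary symmetry}\label{rep}

We turn to Theorem 2. We use the standard construction of Weyl operators from a
quasi-invariant measure \cite{ara60}, and the idea of Kraus, Polley and Reents
\cite{kpr77} of hiding infrared singular fields in a strongly fluctuating
background of finite energy. The additional ingredient is an independent random
frame for each of a sequence of long frequency intervals.

We may assume that $G$ is the full stabilizer of a timelike direction, a null
direction, or a pair of null directions. These groups are compact or solvable,
hence amenable. By Reiter's property \cite[Appendix G]{bhv08}, there are
compactly supported probability measures $m_j$ on $G$ whose left translates
satisfy, in total variation,
\begin{equation}\label{rep-R}
 \sum_j\|\La m_j-m_j\|<\infty\,,\qquad\La\in G\,.
\end{equation}

We recall three facts on Gaussian measures \cite[Chapter 2]{bog98}. A shift by a
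vector of Cameron--Martin norm $c<\infty$ gives an equivalent measure, and the
Hellinger affinity of the two measures is $e^{-c^2/8}$. Shifts by a dense set of
such vectors act ergodically. For a sum of independent Gaussian variables, the
squared Cameron--Martin norm of $\sum_if_i$ is at most the sum of the squared
norms of the $f_i$ relative to the respective summands.

\subsection{Random background}\label{rep-bg}

All wave functions in this subsection are real. The Sobolev space
$H^2_0((-1,1)\times\mS)$ is embedded in $L^2$ by a Hilbert--Schmidt map. It is
therefore the Cameron--Martin space of a centered Gaussian variable with values
in $L^2$. Let $Z_{jn}$ be independent copies of this variable, translated to
$|r-n|<1$. Let $\La_j$ be distributed according to $m_j$, independently of each
other and of the $Z_{jn}$. We put
\begin{equation}
 X=\sum_{j\geq1}X_j\,,\qquad
 X_j=T_{\La_j}\sum_{n_j/2\leq n\leq2n_{j+1}}n\,Z_{jn}\,,
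\end{equation}
with strictly increasing integers $n_j$ to be chosen now.

Take $\theta\in C_0^\infty(-1,1)$ with $\theta\geq0$ and $\sum_n\theta(r-n)=1$,
and let
\[
 \chi_j(r)=\sum_{n_j\leq n<n_{j+1}}\theta(r-n)\,.
\]
By \eqref{pre-T} there are constants $c_j\geq1$, independent of the choice of
the $n_j$, with two properties for $\La\in\supp m_j$. The maps $T_\La^{\pm1}$
displace $r$ by at most $c_j$, and
$\|T_\La^{-1}(\chi_jy)\|_{C^2}\leq c_j\|y\|_{C^2}$ for $y\in\Kc^\infty$. We
choose $n_j\geq2^{j+3}c_j^2$.

Each $X_j$ belongs to $\hf$ and is supported in $r\geq n_j/4$. Thus at most $4n$
of them meet the region $r<n$, and for these $c_j\leq n$. Each contributes at
most $\con\,n^3$ to the mean squared norm there. As the $X_j$ are independent
and centered,
\begin{equation}\label{rep-X}
 \mE\int_{-\infty}^n\|X(r)\|^2\,\dm r\leq\con\,n^4\,,\qquad n\geq1\,.
\end{equation}

Let $w$ be an independent white noise with $\mE\,(g,w)^2=\frac14\|g\|^2$. We
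denote by $\nu$ the law of the random distribution $u=w+X$. For fixed frames
$\La_j$ this law is Gaussian. Let $|f|_*$ be the supremum, over all frames, of
the Cameron--Martin norm of $f$. Then
\begin{equation}\label{rep-CM}
 |f|_*\leq2\|f\|\,,\qquad
 \Big|\sum_{j>J}\chi_jy\Big|_*^2\leq\con\,2^{-J}\|y\|_{C^2}^2\,.
\end{equation}
The first bound is due to the white noise. For the second, we split
$T_{\La_j}^{-1}(\chi_jy)$ by the functions $\theta(r-n)$. Only indices $n$
present in $X_j$ occur. Hence the squared norm of $\chi_jy$ relative to $X_j$ is
at most
\[
 \con\,c_j^2\|y\|_{C^2}^2\sum_{n\geq n_j/2}n^{-2}
 \leq\con\,2^{-j}\|y\|_{C^2}^2\,.
\]

\subsection{Weyl operators}\label{rep-W}

We write $f\in\Lc$ as $f_1+if_2$, with real $f_1,f_2$. By \eqref{rep-CM} we have
$|f_1|_*<\infty$, so $\nu$ is quasi-invariant under the shift by $f_1$. The
function $f_2$ is square integrable with the weight $1+e^{\vep r}$. By
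\eqref{rep-X}, the map $g\mapsto(g,u)\in L^2(\nu)$ is continuous in this
weighted norm, so it extends from real $g\in\Dc$ to $f_2$. By quasi-invariance,
the identity $(f_2,u+f_1')=(f_2,u)+(f_2,f_1')$ holds almost everywhere for each
$f'\in\Lc$. Therefore the operators on $L^2(\nu)$ given by
\begin{equation}\label{rep-def}
 [W(f)\Psi](u)=e^{2i(f_2,u)-i(f_1,f_2)}
 \Big[\frac{\dm\nu(u-f_1)}{\dm\nu(u)}\Big]^{1/2}\Psi(u-f_1)
\end{equation}
satisfy the Weyl relations.

The operators $W(ig)$ with real $g\in\Dc$ generate the maximal abelian algebra
$L^\infty(\nu)$, so the constant function $\Psi_0=1$ is cyclic for them. The
number $(\Psi_0,W(f_1)\Psi_0)$ is the Hellinger affinity of $\nu$ and its shift.
By concavity of the affinity it is at least $\exp(-|f_1|_*^2/8)$. Hence
\begin{equation}\label{rep-est}
 \|W(f)\Psi_0-\Psi_0\|\leq\tfrac12|f_1|_*
 +2\|(f_2,u)\|_{L^2(\nu)}+|(f_1,f_2)|\,.
\end{equation}
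Applied to $sf$, this proves regularity. Applied to $f^J=\sum_{j>J}\chi_jf$, it
shows together with \eqref{rep-CM} that $W(f^J)\to1$ on the total set
$W(\Dc)\Psi_0$. Thus
\begin{equation}\label{rep-lim}
 W(f)=\lim_{J\to\infty}W(f-f^J)\qquad\text{strongly}\,.
\end{equation}
The same estimate shows that $W$ is strongly continuous on each $\hf_n$.

\subsection{Irreducibility and Lorentz transformations}

For a Borel set $Y$ of distributions, let $p_Y(X)$ be the probability that
$w+X\in Y$ for a given $X$. The condition $p_Y(X)=0$ is not affected when an
element of $\hf$ is added to $X$. It is therefore a tail event of the
independent sequence $X_j$, and has probability $0$ or $1$.

Suppose that $Y$ is invariant, up to null sets, under shifts by real elements of
$\Dc$. Using a countable dense set of shifts and the ergodicity of white noise,
we get $p_Y(X)\in\{0,1\}$ almost surely. Hence $\nu(Y)\in\{0,1\}$, and $W(\Dc)$
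is irreducible.

Next, let $\nu(Y)=0$, so that $p_Y(X)=0$ almost surely, and let $\La\in G$. The
map $T_\La$ preserves the law of $w$ and replaces $\La_j$ by $\La\La_j$. As the
first $J$ terms of $X$ are irrelevant, the probability that $p_Y(T_\La X)\neq0$
is at most $\sum_{j>J}\|\La m_j-m_j\|$ for each $J$. It vanishes by
\eqref{rep-R}. Thus $\nu$ is quasi-invariant under $G$. Since $T_\La$ commutes
with complex conjugation, it follows from \eqref{rep-def} that the unitary
operators
\[
 [U(\La)\Psi](u)=\Big[\frac{\dm\nu(T_\La^{-1}u)}{\dm\nu(u)}\Big]^{1/2}
 \Psi(T_\La^{-1}u)
\]
satisfy $U(\La)W(f)U(\La)^*=W(T_\La f)$.

\subsection{Translations}

For a real $g\in\Dc$ with $\|g\|=1$ we write $a(g)=(g,u)+i\pi(g)$, where
$W(sg)=e^{-2is\pi(g)}$. By \eqref{rep-CM} and \eqref{rep-est} we have
$\|\pi(g)\Psi_0\|\leq\frac12$. Consequently,
\[
 \|a(g)\Psi_0\|^2=\mE\,(g,u)^2+\|\pi(g)\Psi_0\|^2-\tfrac12
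 \leq\mE\,(g,X)^2\,.
\]
We sum this over orthonormal systems in $\Dc\cap\hf_n$ and use \eqref{rep-X}.
The sums are bounded on $\Psi_0$, and so on each vector of $W(\Dc)\Psi_0$. By
the criterion quoted in Appendix \ref{fock}, the representation is a multiple of
the Fock one on each $\hf_n$, and $(\Psi_0,N_n\Psi_0)\leq\con\,n^4$.

Let $P_n$ be the energy-momentum of the photons with $r<n$. For $n'>n$ we have
\[
 \big\|\big(e^{ia\cdot(P_{n'}-P_n)}-1\big)\Psi_0\big\|^2
 \leq\con\,|a|\sum_{k\geq n}e^{-k}(k+1)^4\,.
\]
Each $W(g)$, $g\in\Dc$, commutes with $P_{n'}-P_n$ for large $n$. Hence
$e^{ia\cdot P_n}$ converges strongly, locally uniformly in $a$. The limit $U(a)$
is a continuous representation of translations with spectrum in the closed
future light cone. It implements translations on each $W(\hf_n)$, and by
\eqref{rep-lim} on $W(\Lc)$. This ends the proof of Theorem 2.

\section{Covariant representations: comparative remarks}\label{dis}

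The question of \cite{her98} may now be answered in full. Take a representation
from Theorem 2. On square integrable functions on the Lorentz group, with values
in its Hilbert space, define
\[
 [\widetilde W(f)\Psi](\La)=W(T_\La^{-1}f)\Psi(\La)\,,\qquad
 [\widetilde U(a)\Psi](\La)=U(\La^{-1}a)\Psi(\La)\,,
\]
and let the Lorentz group act by left translations. The integrands are
measurable by \eqref{rep-lim}. This familiar device (cf.\ \cite{bsw79}) gives a
regular, Poincar\'e covariant representation with positive energy. The Dirac
field may be adjoined as in \cite[Propositions 2.3 and 2.4]{her98}. However, by
Theorem 1 no such representation, however constructed, is factorial. In none of
them do all the operators implementing Lorentz transformations belong to the
algebra generated by the fields.

The known covariant constructions lie outside the assumptions of Theorem~1. In
the Poincar\'e invariant vacuum of \cite{her98}, and in the direct sum over
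memories used in \cite{ds25}, the operators changing memory do not form
continuous groups, so the argument of Section \ref{mem-anti} fails.
Staruszkiewicz's theory of the quantum Coulomb field \cite{sta89} is Lorentz
covariant, but it has no translations, and hence no positivity of energy. The
representations of \cite{ps24} are based on finite-dimensional Lorentz orbits of
memories, and shifts of memory are not among their operators.

Finally, Sections \ref{mem-anti} and \ref{dir} give a statement on arbitrary
measures, to be compared with the Gaussian case considered in \cite{psw22}. Let
$S\neq\{0\}$ be a rotation invariant real subspace of $\Kc$. \emph{If a Borel
probability measure on $\Kc$ is quasi-invariant and ergodic under shifts by $S$,
then the Lorentz transformations preserving its class form an elementary group.}
To see this, let $\Ef[F]$ be multiplication by $F$ in the corresponding $L^2$
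space. Implement shifts and Lorentz transformations with the square roots of
their Radon--Nikodym derivatives. The shift groups are measurable, hence
continuous, and \eqref{mem-cov} holds. Limits of stable sequences are constant
by ergodicity, which gives \eqref{mem-st}. Nothing else was used in those
sections.

\section{Outlook}\label{out}

Our results concern algebras of asymptotic fields; we do not construct an
interacting theory. They constrain any theory whose asymptotic fields generate
an extended algebra in the sense of Section \ref{ext}. In particular, if
electrodynamics in the almost radial gauge is built on an irreducible positive
energy representation of this algebra, its Lorentz covariance can hold at the
algebraic level, but cannot be fully implemented. The largest group that may be
implemented is the four-parameter stabilizer of a null direction.

Two possibilities are not covered. One is an extension by fields more singular
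at low frequencies than \eqref{pre-mem} allows. The other is an algebra in which
memory is changed only by operators that do not form continuous groups, such as
dressings smeared over the velocities of charges. In the latter case a variable
conjugate to memory need not exist as a quantum field.

\setcounter{subsection}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}

\section*{Appendix}

\subsection{Fock property at positive frequencies}\label{fock}

We use the following criterion \cite[Theorem 5.2.14]{bra96}. A regular
representation of the Weyl relations over a pre-Hilbert space is a multiple of
the Fock representation if, for a dense set of vectors $\Psi$, the sums
$\sum_i\|a(g_i)\Psi\|^2$ over finite orthonormal systems are bounded.

Assume \eqref{pre-W}, and let $\Psi$ be a unit vector with energy at most $E$.
Let $f\in\Dc$ be supported in $\delta\leq\w\leq\delta'$, with $\|f\|\leq1$. We
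put
\[
 f_\tau=e^{i\tau\w}f\,,\qquad b(\tau)=(f,f_\tau)\,,\qquad
 F(\tau)=(\Psi,W(f-f_\tau)\Psi)\,.
\]
By the Weyl relations,
\[
 e^{-\Rp b(\tau)}F(\tau)
 =e^{-b(\tau)}\big(\Psi,W(f)e^{i\tau H}W(f)^*e^{-i\tau H}\Psi\big)\,.
\]
The rhs extends analytically to $\Ip\tau>0$, where it is bounded by
$e^{1+E\Ip\tau}$. The replacement $f\to-f$ turns the lhs into its complex
conjugate, which therefore has such an extension too. Hence the lhs is an entire
function of exponential type $E$, bounded on the real axis. Bernstein's
inequality bounds its first two derivatives, so $|F''|\leq\con(E,\delta')$.
Since $\Rp F\leq1=F(0)$, we obtain
\[
 \|W(f-f_\tau)\Psi-\Psi\|^2=2-2\Rp F(\tau)\leq\con\,\tau^2\,.
\]

Let $g\in\Dc$ be a unit vector supported in the same shell. For small $s>0$ we
choose $\tau=2s/\delta$ and $f=sg/(1-e^{i\tau\w})$. Then $\|f\|\leq1$ and
$f-f_\tau=sg$, so $\|W(sg)\Psi-\Psi\|\leq\con\,s$. Thus the representation is
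regular, $\Psi$ lies in the domains of the generators, and
$\|a(g)\Psi\|\leq\con(E,\delta,\delta')\|g\|$.

By this continuity, the relation $e^{i\tau H}a(g)e^{-i\tau H}=a(g_\tau)$ may be
integrated with test functions of $\tau$. This shows that the energy transfer of
$a(g)$ lies in $[-\delta',-\delta]$. Therefore any product of more than
$E/\delta$ annihilation operators with frequencies $\w\geq\delta$ annihilates
$\Psi$. It follows that $\sum_i\|a(g_i)\Psi\|^2\leq E/\delta$ for all finite
orthonormal systems with such frequencies, and the criterion applies.

\subsection{Comparison of frames}\label{pdo}

Here we prove \eqref{dir-in}. We write $\la=\la_\La$ and $L'=\La^{-1}L\La$. The
latter is a self-adjoint differential operator, $L'\geq1$, with scalar principal
symbol $\la^2|\xi|^2$. Let
\[
 M_j'=\La^{-1}M_j\La\,,\qquad Q_j=M_j'M_j^{-1}\,,\qquad
 x_j=M_jx/\|M_jx\|\,.
\]
Then
\[
 \rho_j(x)(\psi)=(x_j,\psi x_j)\equiv\alpha_j\,,\qquad
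 \rho_j(\La x)(\psi\circ\La^{-1})
 =\frac{(Q_jx_j,\psi Q_jx_j)}{\|Q_jx_j\|^2}\,.
\]

By the calculus of elliptic operators with a parameter \cite[\S9]{shu01}, the
operators $R_j=(1+L'/j)^{-1}$ form a bounded family of pseudodifferential
operators of order $0$. Their symbols are $(1+\la^2|\xi|^2/j)^{-1}$, modulo a
bounded family of order $-1$. Expanding $M_j^{-1}$, we find
\[
 Q_j=\sum_{k=0}^p\binom pk(1-R_j)^k(L'R_j)^{p-k}L^{k-p}\,.
\]
Thus the $Q_j$ also form a bounded family of order $0$. Modulo a bounded family
of order $-1$, their symbols for $|\xi|\geq1$ are
\[
 q_j(l,\xi)=\bigg(\frac{|\xi|^{-2}+j^{-1}}
 {\la(l)^{-2}|\xi|^{-2}+j^{-1}}\bigg)^p\,.
\]
This number lies between $1$ and $\la(l)^{2p}$. By \eqref{dir-psi}, both
$\psi(q_j^2-\kappa)$ and $(1-\psi)(1-q_j^2)$ are therefore non-negative.

The sharp G\aa rding inequality \cite[Theorem 18.1.14]{hor85} now gives
\[
 (Q_jx_j,\psi Q_jx_j)\geq\kappa\alpha_j-\vep_j\,,\qquad
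 (Q_jx_j,(1-\psi)Q_jx_j)\leq1-\alpha_j+\vep_j\,,
\]
with $\vep_j=\con\,\|x_j\|^2_{H^{-1/2}}$. We have $\vep_j\to0$, because
$x_j\to0$ weakly and the embedding of $L^2$ in $H^{-1/2}$ is compact. If
$\kappa\alpha_j>\vep_j$, the two bounds yield
\[
 \rho_j(\La x)(\psi\circ\La^{-1})
 \geq\frac{\kappa\alpha_j-\vep_j}{\kappa\alpha_j+1-\alpha_j}
 \geq\kappa\alpha_j-\vep_j\,.
\]
Otherwise the resulting inequality is trivial. This proves \eqref{dir-in}.

\end{document}
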